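\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\textbf{Parallel Curves and the Instability of Closed $p$-Elastic Curves in $\mathbb{S}^2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For $p\in(0,1)$, we show that the $p$-elastic energy density of any convex spherical curve has negative second derivative along the family of parallel curves. This proves in a few lines the theorem of Gruber, P\'ampano and Toda that every closed $p$-elastic curve in $\mathbb{S}^2$ is unstable for these exponents. We also give short proofs of their two accompanying results: a non-circular closed $p$-elastic curve requires $p=2$ or $p\in(0,1)$, and for $p\in(0,1)$ there is one with winding number $n$ and $m$ lobes whenever $n$ and $m$ are coprime and $m<2n<\sqrt{2}\,m$.
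\\

\noindent{\emph{Keywords:} closed curves, parallel curves, $p$-elastic curves, stability.}
\end{abstract}

\section{Introduction}

The integrals of powers of the curvature,
$$\mathbf{\Theta}_p(\gamma):=\int_\gamma\kappa^p\,ds\,,$$
are among the oldest energies in the Calculus of Variations, going back to the correspondence between D. Bernoulli and L. Euler. They include the length ($p=0$), the bending energy ($p=2$) and two functionals studied by W. Blaschke ($p=1/2$ and $p=1/3$). Their critical points are known as $p$-elastic curves. An account of their history can be found in \cite{GPT}.

In the round sphere $\mathbb{S}^2$, the closed critical curves for $p=2$ were classified by Langer and Singer \cite{LS}, who also showed that only geodesics can be stable. Arroyo, Garay and Menc\'ia \cite{AGM} computed the second variation of general curvature energies, excluded non-geodesic closed critical curves for integers $p>2$, and found infinitely many for $p=1/2$. The latter were classified in \cite{AGP}. Closed examples for infinitely many rational exponents were then obtained in \cite{MOP}, in connection with biconservative hypersurfaces.

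Arbitrary real exponents were treated by Gruber, P\'ampano and Toda \cite{GPT}. After determining the exponents for which non-circular closed $p$-elastic curves exist, they proved their main theorem: \emph{for $p\in(0,1)$, every closed $p$-elastic curve in $\mathbb{S}^2$ is unstable}. Their proof evaluates the second variation formula of \cite{AGM} on the unit normal $N$ and uses a first integral to turn the result into a combination of five singular integrals. Its sign is then found from a recurrence between these integrals, in three separate ranges of $p$. Circles are handled by another computation.

More recently, the existence problem was extended to the hyperbolic and de Sitter planes in \cite{PST}. The case $p=1/3$ was studied as a maximization problem in \cite{YQ}, again through a general second variation formula. For the exponents of \cite{MOP}, the closed curves were classified in \cite{MORS} by means of Otsuki's results on period functions.

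The purpose of this paper is to give a short proof of the instability theorem. We keep the direction $N$ chosen in \cite{GPT}, but follow it along great circles. The energy of the resulting parallel curves is explicit, and the second derivative of its integrand is negative at every point. The argument needs no general second variation formula, no integration by parts and no distinction of cases. It does not even use the Euler-Lagrange equation.

Section 2 fixes the notation and recovers the restriction on the exponent (Theorem \ref{restriction}). Section 3 constructs the closed curves directly (Theorem \ref{existence}). Section 4 proves the instability (Theorem \ref{instability}); this proof relies only on the Frenet-Serret equations \eqref{Frenet} and may be read first. Appendix A shows that it also yields the stronger statement of \cite{GPT} about single arches. The restriction, existence and instability statements are all due to \cite{GPT}, and our contribution lies in the proofs, which use none of the results of that paper.

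\section{Critical Curves}

Let $\mathbb{S}^2$ be the unit sphere in $\mathbb{R}^3$, with coordinates $(x,y,z)$, and let $\gamma$ be a smooth immersed curve in $\mathbb{S}^2$. Primes denote derivatives with respect to its arc length $s$. The unit tangent $T=\gamma'$, the unit normal $N=\gamma\times T$ and the geodesic curvature $\kappa$ satisfy the Frenet-Serret equations
\begin{equation}\label{Frenet}
\gamma'=T\,,\qquad T'=\kappa N-\gamma\,,\qquad N'=-\kappa T\,.
\end{equation}
We call $\gamma$ \emph{convex} if $\kappa>0$ everywhere. As in \cite{GPT}, the functional $\mathbf{\Theta}_p$ is only considered on convex curves, unless $p$ is a non-negative integer. A \emph{$p$-elastic curve} is a solution of its Euler-Lagrange equation
\begin{equation}\label{EL}
p\left(\kappa^{p-1}\right)''+p\,\kappa^{p-1}=(1-p)\,\kappa^{p+1}\,.
\end{equation}
If the curvature is periodic, integrating \eqref{EL} over a period gives
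\begin{equation}\label{balance}
p\int\kappa^{p-1}\,ds=(1-p)\int\kappa^{p+1}\,ds\,.
\end{equation}
This identity explains the restriction on $p$ found in Theorem 2.4 of \cite{GPT}.

\begin{thm}\label{restriction} If a $p$-elastic curve has non-constant periodic curvature, then $p=2$ or $p\in(0,1)$.
\end{thm}
\textit{Proof.} Equation \eqref{EL} forces $\kappa=0$ when $p=0$ and has no solutions when $p=1$. Suppose then that $p\neq 0,1,2$. If $\kappa>0$, both integrals in \eqref{balance} are positive. Hence $p$ and $1-p$ have the same sign, that is, $p\in(0,1)$.

Non-convex curves are admitted only when $p\geq 3$ is an integer. In this case, put $u=p\kappa^{p-1}$ and $v=(1-p)\kappa^p$. Then $u''+u=\kappa v$ and $v'=-\kappa u'$, so $(u')^2+u^2+v^2$ is constant. All three terms vanish at a zero of $\kappa$, so a single zero would force $\kappa\equiv 0$. Thus $\kappa$ has constant sign. Since \eqref{EL} is preserved when $\kappa$ is replaced by $-\kappa$, we are back in the case $\kappa>0$. \hfill$\square$
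\\

From now on, $p\in(0,1)$ is fixed.

\section{Existence of Closed $p$-Elastic Curves}

In this section we write down a family of $p$-elastic curves whose angular progression is the integral of one bounded function over a fixed interval. The closure condition can then be solved by dominated convergence and the intermediate value theorem.

Set $k:=p/(1-p)$ and $F(x):=x^{2k}(1-x^2)$ for $x\in(0,1)$. The function $F$ tends to zero at both endpoints, and
\begin{equation}\label{logF}
\frac{d}{dx}\log F=-\frac{2\,(x^2-p)}{(1-p)\,x\,(1-x^2)}\,.
\end{equation}
Its only critical point is therefore a non-degenerate maximum $F_*=F(\sqrt{p})$. In particular, $F_*/F-1$ is the product of $(x-\sqrt{p})^2$ and a smooth positive function. It follows that
$$\eta={\rm sign}\left(x-\sqrt{p}\right)\sqrt{F_*/F(x)-1}$$
defines an increasing diffeomorphism from $(0,1)$ onto $\mathbb{R}$. Its inverse $x=X(\eta)$ satisfies $X(0)=\sqrt{p}$ and
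\begin{equation}\label{X}
(1+\eta^2)\,X^{2k}\,(1-X^2)=F_*\,.
\end{equation}
We define a smooth positive function $G$ on $\mathbb{R}$, and a function $\Lambda$ on $[0,\infty)$, by
\begin{equation}\label{G}
G(\eta):=\frac{\sqrt{1+\eta^2}}{1-X^2}\,\frac{dX}{d\eta}\,,\qquad\qquad\Lambda(b):=\int_0^{2\pi}G(b\sin\tau)\,d\tau\,.
\end{equation}

\begin{prop}\label{curves} For $b>0$, let $x(\tau):=X(b\sin\tau)$ and $\psi(\tau):=\int_0^\tau G(b\sin\sigma)\,d\sigma$. Then
$$\Gamma_b(\tau):=\left(x,\sqrt{1-x^2}\,\cos\psi,\sqrt{1-x^2}\,\sin\psi\right),\qquad\tau\in\mathbb{R}\,,$$
is a convex $p$-elastic curve with non-constant periodic curvature. Advancing by one least period of the curvature rotates $\Gamma_b$ about the $x$-axis, increasing $\psi$ by $\Lambda(b)$.
\end{prop}
\textit{Proof.} Write $\eta=b\sin\tau$, so that $(d\eta/d\tau)^2=b^2-\eta^2$. By \eqref{G},
$$\left(\frac{ds}{d\tau}\right)^2=\frac{(dx/d\tau)^2}{1-x^2}+(1-x^2)\,G^2=(1-x^2)\,G^2\,\frac{1+b^2}{1+\eta^2}>0\,,$$
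so $\Gamma_b$ is immersed. By \eqref{X}, the first component of its unit normal is
$$w=(1-x^2)\,\psi'=\sqrt{\frac{(1-x^2)(1+\eta^2)}{1+b^2}}=c\,x^{-k}\,,\qquad c:=\sqrt{\frac{F_*}{1+b^2}}\,.$$
The first components of \eqref{Frenet} give $w'=-\kappa x'$ and $x''+x=\kappa w$. Since the zeros of $x'$ are isolated, the former equation shows that
$$\kappa=\frac{k\,w}{x}=k\,c\,x^{-1/(1-p)}>0\,.$$
Thus $x$ is a positive constant multiple of $\kappa^{p-1}$. The latter equation becomes $x''+x=\kappa^2x/k$, which is \eqref{EL}.

Finally, $\kappa$ and $ds/d\tau$ are $2\pi$-periodic in $\tau$, and $\kappa$ attains its minimum exactly where $\sin\tau=1$. Hence a least period of the curvature corresponds to $\tau\mapsto\tau+2\pi$. This preserves $x$ and adds $\Lambda(b)$ to $\psi$. \hfill$\square$

\begin{lem}\label{range} On $(0,\infty)$, the function $\Lambda$ takes every value in $(\pi,\sqrt{2}\,\pi)$.
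\end{lem}
\textit{Proof.} By \eqref{logF} and \eqref{G}, the logarithmic derivative of \eqref{X} can be written as
$$(X^2-p)\,G=(1-p)\,X\,\frac{\eta}{\sqrt{1+\eta^2}}\,.$$
As $\eta\to+\infty$ we have $X\to1$ and so $G\to 1$. As $\eta\to-\infty$ we have $X\to 0$ and so $G\to0$. In particular, $G$ is bounded. Differentiating the same identity at $\eta=0$, where $X=\sqrt{p}$ and $dX/d\eta=(1-p)\,G(0)$, gives $2\,G(0)^2=1$. Therefore $\Lambda(0)=\sqrt{2}\,\pi$. By dominated convergence, $\Lambda$ is continuous on $[0,\infty)$ and $\Lambda(b)\to\pi$ as $b\to\infty$. \hfill$\square$
\\

We now obtain Theorem 3.4 of \cite{GPT}.

\begin{thm}\label{existence} For every $p\in(0,1)$ and all coprime natural numbers $n,m$ with $m<2n<\sqrt{2}\,m$, there is a closed $p$-elastic curve with non-constant curvature which closes after exactly $m$ periods of its curvature and winds $n$ times around the pole $(1,0,0)$.
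\end{thm}
\textit{Proof.} By Lemma \ref{range}, there is $b>0$ with $\Lambda(b)=2\pi n/m$. The rotation through this angle has order $m$, and $\Gamma_b$ avoids its axis. By Proposition \ref{curves}, the curve $\Gamma_b$ first closes after $m$ periods of its curvature, during which $\psi$ increases by $2\pi n$. \hfill$\square$

\begin{rem} The relation $w\,x^k=c$ is the Clairaut integral for geodesics of the round metric multiplied by $x^{2k}$. These are the metrics of Otsuki, who found the limits $\pi$ and $\sqrt{2}\,\pi$ for integer $k$ in \cite{O}. Their link with $p$-elastic curves appears in \cite{MORS}. Rectifying an oscillation to $\eta=b\sin\tau$ is a classical device for period integrals. Here it replaces both the contour integration used in \cite{MOP,GPT} for rational $p$ and the passage from rational to irrational $p$.
\end{rem}

\section{Stability Analysis of Closed $p$-Elastic Curves}

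A closed $p$-elastic curve is \emph{stable} if the second derivative of $\mathbf{\Theta}_p$ at the curve is non-negative along every smooth variation through closed convex curves, and \emph{unstable} otherwise. We test this condition on the \emph{parallel curves}
$$\gamma_t:=\cos t\;\gamma+\sin t\;N\,,$$
which lie in $\mathbb{S}^2$, have variation field $N$ at $t=0$, and are closed whenever $\gamma$ is.

\begin{thm}\label{instability} Let $p\in(0,1)$ and let $\gamma$ be a convex closed curve, or a convex compact arc, in $\mathbb{S}^2$. Then $\gamma_t$ is immersed and convex for small $|t|$, and
\begin{equation}\label{second}
\left.\frac{d^2}{dt^2}\right|_{t=0}\mathbf{\Theta}_p(\gamma_t)=-\int_\gamma\kappa^p\left[1+p(1-p)\left(\kappa+\frac{1}{\kappa}\right)^2\right]ds<0\,.
\end{equation}
In particular, every closed $p$-elastic curve is unstable.
\end{thm}
\textit{Proof.} Put $A:=\cos t-\kappa\sin t$ and $B:=\cos t+\kappa^{-1}\sin t$. By compactness, both are positive along $\gamma$ for small $|t|$. From \eqref{Frenet} we have $\gamma_t'=A\,T$. So $\gamma_t$ is immersed, and its unit normal $N_t=\gamma_t\times T=\cos t\,N-\sin t\,\gamma$ satisfies $N_t'=-\kappa B\,T$. Hence $\gamma_t$ has length element $A\,ds$ and curvature $\kappa B/A>0$, and
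\begin{equation}\label{parallel}
\mathbf{\Theta}_p(\gamma_t)=\int_\gamma\kappa^p\,A^{1-p}B^p\,ds\,.
\end{equation}
Let dots denote derivatives in $t$. At $t=0$ we have $A=B=1$, $\dot{A}=-\kappa$, $\dot{B}=1/\kappa$ and $\ddot{A}=\ddot{B}=-1$. Therefore, at $t=0$,
$$\frac{\partial^2}{\partial t^2}\left(A^{1-p}B^p\right)=(1-p)\ddot{A}+p\ddot{B}-p(1-p)\left(\dot{A}-\dot{B}\right)^2=-1-p(1-p)\left(\kappa+\frac{1}{\kappa}\right)^2.$$
Differentiating \eqref{parallel} twice under the integral sign gives \eqref{second}. \hfill$\square$
\\

The theorem applies equally to circles, to curves with non-constant curvature and to multiple covers. It thus contains the instability statements of Proposition 4.3, Remark 4.4 and Theorem 4.5 of \cite{GPT}.

\begin{rem} Formula \eqref{parallel} also measures the loss of energy for finite $t$. The inequality of arithmetic and geometric means gives $A^{1-p}B^p\leq(1-p)A+pB$. On a closed $p$-elastic curve, the resulting terms in $\sin t$ cancel by \eqref{balance}, and so
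$$\mathbf{\Theta}_p(\gamma_t)\leq\cos t\;\mathbf{\Theta}_p(\gamma)$$
for as long as $A$ and $B$ remain positive.
\end{rem}

\begin{rem} The length element and curvature of parallel curves used above are classical. Another classical route to instability is Legendre's necessary condition: in the general second variation formula for a field $\phi N$, the coefficient of $(\phi'')^2$ is $-p(1-p)\kappa^{p-2}<0$, so rapid oscillations lower the energy. That argument requires control of the lower order terms, and it does not decide the sign in the direction $N$, which is what \cite{GPT} and Theorem \ref{instability} establish.
\end{rem}

\section*{Appendix A. Instability of Arches}

An \emph{arch} of a $p$-elastic curve with non-constant curvature is the arc between two consecutive extrema of $\kappa$. The proof in \cite{GPT} shows (see Remark 4.6 there) that on each arch the integral $\Upsilon_p=\int\mu_p\,ds$ is negative, where
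$$\mu_p:=-p(1-p)\left([p+1]\kappa^2+2-p\right)\kappa^{p-4}(\kappa')^2+(1-p)\kappa^{p+2}-3\kappa^p+p\kappa^{p-2}\,.$$
We check that this is also contained in Theorem \ref{instability}. The integrand of \eqref{second}, including its sign, is
$$\nu_p:=-p(1-p)\kappa^{p+2}-(1+2p-2p^2)\kappa^p-p(1-p)\kappa^{p-2}\,.$$
Put $u=p\kappa^{p-1}$ and $g=(p+1)\kappa-(2-p)\kappa^{-1}$. Then $u'g'$ is the first term of $\mu_p$, while \eqref{EL} gives
$$u''g=(1-p^2)\kappa^{p+2}-2(1-p+p^2)\kappa^p+p(2-p)\kappa^{p-2}\,.$$
Adding these three expressions, we find that $\mu_p=\nu_p+(u'g)'$. Since $u'$ vanishes at both ends of an arch, $\Upsilon_p=\int\nu_p\,ds<0$.

\end{document}
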